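\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\col}{col}
\newcommand{\Ctrl}{\textsc{control}}
\newcommand{\pcp}{\textsc{prefix coloring problem}}
\newcommand{\chk}{\mathtt{CHECK}}

\title{A Tree-Width Dichotomy for Distributed Asynchronous Games with Causal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite-state communication protocols have a decidable control problem with causal memory, when the goal is termination and a game may leave its protocol for boundedly many synchronizations. The problem is decidable exactly when the plays that repeat barriers boundedly often form graphs of finite tree-width. In particular, control is undecidable for five processes and for grid-free plants.
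\end{abstract}

\section*{Introduction}

In a distributed asynchronous game, finite-state processes synchronize on shared actions and play as a team against an environment. Each process may forbid some actions. It has \emph{causal memory}: at every synchronization it learns all that its partners know. The control problem asks whether the team can make every play terminate with each process in a final state.

Causal memory~\cite{GLZ04} gave decidable control for many systems that are out of reach in the synchronous setting~\cite{PR90,FS05}. Gimbert then proved that the general problem is undecidable~\cite{Gim22}. His proof runs two pools of three processes in parallel, which draws a grid, and inspects this grid with a few extra synchronizations. He asked what happens for five processes and for grid-free plants. In both cases there is no room for two such pools.

These are instances of a wider question: \emph{which ways of communicating make control undecidable?} An answer should take into account when processes talk, and not only who may talk to whom. We therefore describe the communication by an arbitrary asynchronous automaton $\Pi$, called a \emph{protocol}. A game \emph{follows} $\Pi$ if it is obtained from $\Pi$ by adding states, data and local actions, by removing behaviours, and by allowing a bounded number of \emph{exceptional} synchronizations in each play. Exceptions model, for instance, an initialization, a few reconfigurations or a final audit. Every game follows its own automaton, so every plant generates such a class.

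\paragraph*{Our contribution}
We classify all protocols. A \emph{barrier} of a piece of a play is an action that involves all the processes of this piece. Let $\Red_k(\Pi)$ be the set of plays of $\Pi$ in which no piece has more than $k$ barriers. We see it as a graph, where a play is adjacent to its one-step extensions. Theorem~\ref{thm:main} states:

\begin{quote}
Control is decidable for the games that follow $\Pi$ if and only if $\Red_k(\Pi)$ has finite tree-width for every $k$. Otherwise it is $\Sigma^0_1$-complete.
\end{quote}

A single algorithm solves all the decidable cases. The proof shows that there are exactly two causes of undecidability. One is Gimbert's pair of pools. The other needs no long parallel runs at all: the grid minors are spread over many mutually exclusive plays, as in a tiling of the hyperbolic plane. This second cause gives a negative answer to both of Gimbert's questions (Corollary~\ref{cor:five}).

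Three exceptions always suffice for undecidability. None is needed if the protocol does not have two pools and its processes can always get back in touch. So for such protocols with five processes, or without grids, the criterion is exact without any exception. When there are two pools and exceptions are forbidden, the criterion is sufficient for decidability but not necessary, and we do not classify that case.

\paragraph*{Related work}
Control is decidable for series-parallel games~\cite{GLZ04}, for connectedly communicating processes~\cite{MTY05}, for acyclic and tree-like architectures~\cite{GGMW13,MW14,LMP26}, and for decomposable games, which include those with four processes~\cite{Gim17}. These are sufficient conditions, and our theorem does not subsume them, since not all of them survive exceptions. For example, it shows that pipelines stay decidable under exceptions up to five processes and no further. Hannibal proved undecidability for safety Petri games with six players~\cite{Han23}.

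The closest result to ours concerns monadic second-order logic (MSO). Thiagarajan conjectured that the unfolding of a net has a decidable MSO theory exactly when it is grid-free~\cite{TY14}. Chalopin and Chepoi refuted this. They also proved that the graph of all plays has a decidable MSO theory if and only if it has finite tree-width, if and only if its \emph{clusters} are bounded~\cite{CC19}. We use their clusters, together with the analysis of ends due to Muller and Schupp~\cite{MS85}. Their result does not settle control in either direction: a game can only ask for the existence of a locally correct labelling, and barriers make many grids useless to it. Our main new tool is a simulation of counter machines by local rules in \emph{every} regular prefix graph of infinite tree-width. It is in the spirit of Robinson's tilings of the hyperbolic plane~\cite{Rob78}. Lemma~\ref{lem:shortcut} is a special case of the shortcuts of~\cite{Gim17}, and the probes of Section~\ref{sec:pools} adapt the checks of~\cite{Gim22}.

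\paragraph*{Organisation of the paper}
Section~\ref{sec:games} defines games and protocols and states the theorem. Section~\ref{sec:col} introduces the \pcp\ and proves a dichotomy for it. Section~\ref{sec:dec} reduces control to coloring, and Section~\ref{sec:undec} reduces coloring to control. Section~\ref{sec:cons} draws consequences.

\section{Distributed Games and Their Protocols}\label{sec:games}

\subsection{Traces and asynchronous automata}

We refer to~\cite{DR95} for the theory of traces. Fix a finite set $\PP$ of processes. Each action $a$ of a finite alphabet $A$ has a non-empty domain $\dom(a)\subseteq\PP$. It is \emph{local} if its domain is a singleton, and \emph{shared} otherwise. Two actions are \emph{independent} if their domains are disjoint.

A \emph{trace} is a word up to commutation of adjacent independent actions. We also see it as a partially ordered set of \emph{events}. Its prefixes are then its downward closed subsets, and its factors are its convex subsets. The domain $\dom(u)$ of a trace is the union of the domains of its actions. The set of actions of its maximal events is $\Max(u)$. A trace is \emph{prime} if it has exactly one maximal event. It is \emph{connected} if it is not the product of two non-empty traces with disjoint domains. Every non-empty set $S$ of traces has a longest common prefix $\bigwedge S$.

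For $R\subseteq\PP$, the \emph{view} $\partial_R(u)$ is the least prefix of $u$ that contains all the events involving a process of $R$. We write $\partial_p$ for $\partial_{\{p\}}$. Views satisfy
\begin{equation}\label{eq:view}
\partial_p(xw)=\partial_R(x)\,\partial_p(w),\qquad\text{where } R=\{p\}\cup\dom(\partial_p(w)).
\end{equation}

An \emph{asynchronous automaton} gives each process a finite set of states, an initial state and some final states. For each action $a$ it has a partial function that updates the states of the processes in $\dom(a)$, depending only on these states. Its \emph{plays} are the traces it can execute from the initial states. Each play leads to a \emph{global state}.

A set of traces is \emph{regular} if its linearizations form a regular language of words. The state reached in the minimal automaton of this language depends only on the trace. We use two classical facts, both effective.
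\begin{itemize}
\item Regular sets are closed under Boolean operations, concatenation and inverse morphisms. They include the sets definable in MSO over the order of events, and the set $x^*$ for every connected trace $x$~\cite{DR95}.
\item (Zielonka's theorem.) For every regular set $T$ there is an asynchronous automaton in which every trace is a play, and the state of each process $p$ after $u$ determines whether $\partial_p(u)\in T$~\cite{Zie87,CMZ93,GGMW10}.
\end{itemize}

\subsection{Games}

Our games are those of~\cite{Gim22}. A \emph{game} is an asynchronous automaton whose actions are divided into controllable and uncontrollable ones. A \emph{strategy} $\sigma$ gives each process $p$, after each play $u$, a set $\sigma_p(u)$ of allowed actions. This set contains all uncontrollable actions and depends only on $\partial_p(u)$. A \emph{$\sigma$-play} is a play in which each action is allowed, when it occurs, by all the processes of its domain. This does not depend on the linearization.

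The strategy is \emph{winning} if there are finitely many $\sigma$-plays and every maximal one leaves all processes in final states. A winning strategy is determined by finitely many decisions, so the set of games that have one is recursively enumerable.

\subsection{Protocols}

A \emph{protocol} is an asynchronous automaton whose final states are ignored.

\begin{defi}[Following a protocol]
Let $G$ be a game and $\Pi$ a protocol on the same processes. Let $h$ be a partial, domain-preserving map from the actions of $G$ to those of $\Pi$. Extend $h$ to traces by erasing the actions on which it is undefined. The \emph{shared} actions on which $h$ is undefined are called \emph{exceptional}. We say that $G$ \emph{follows $\Pi$ with $b$ exceptions} if, for some such $h$, every play $u$ of $G$ has at most $b$ exceptional events and $h(u)$ is a play of $\Pi$.
\end{defi}

\begin{defi}[Barriers and reduced plays]
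A \emph{barrier} of a trace $z$ is an event of $z$ whose domain is $\dom(z)$. For $k\geq1$, a trace is \emph{$k$-reduced} if none of its factors has more than $k$ barriers. The set of $k$-reduced plays of an automaton $\Pi$ is denoted $\Red_k(\Pi)$.
\end{defi}

The set $\Red_k(\Pi)$ is prefix-closed and effectively regular. We regard any prefix-closed set $Y$ of traces as a graph, with an edge from $u$ to $ua$ whenever $ua\in Y$. Paths, connectivity and tree-width ignore the direction of edges.

A \emph{pool} is a non-empty connected trace without a barrier. A pool involves at least three processes. The protocol $\Pi$ \emph{has two pools} if there are a trace $u$ and pools $x,y$ with disjoint domains such that $ux^iy^j$ is a play for all $i,j\in\NN$.

A play $u$ \emph{can be gathered} if it has an extension $uw$ with $w$ prime and $\dom(w)=\PP$. A protocol is \emph{cohesive} if all its plays can be gathered.

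\paragraph*{An example}
The \emph{ring protocol} $\Pi_5$ has processes $\mathbb{Z}/5\mathbb{Z}$ and five actions $a_i$, with $\dom(a_i)=\{i,i+1\}$. Each process remembers its last action, and $a_i$ is possible unless it is the last action of both $i$ and $i+1$. The plays are thus the traces without a factor $a_ia_i$. They are all $1$-reduced. With five processes there cannot be two pools. The protocol is cohesive: after a play $u$, choose $a_i\notin\Max(u)$ and play $a_ia_{i+1}a_{i+2}a_{i+3}$.

\paragraph*{The decision problem}
Fix a protocol $\Pi$ and a number $b$.

\medskip
\noindent$\Ctrl(\Pi,b)$: given a game that follows $\Pi$ with $b$ exceptions, does it have a winning strategy?

\medskip
\noindent We write $\Ctrl(\Pi)$ for the same problem when $b$ may depend on the game.

\begin{thm}\label{thm:main}
Let $\Pi$ be a protocol.
\begin{enumerate}
\item If $\Red_k(\Pi)$ has finite tree-width for every $k$, then $\Ctrl(\Pi)$ is decidable. The algorithm does not depend on $\Pi$.
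\item Otherwise $\Ctrl(\Pi,3)$ is $\Sigma^0_1$-complete. If in addition $\Pi$ does not have two pools, then so is $\Ctrl(\Pi,1)$. If $\Pi$ is moreover cohesive, then so is $\Ctrl(\Pi,0)$.
\end{enumerate}
\end{thm}

\section{The \pcp}\label{sec:col}

In this section $Y$ is a non-empty, regular, prefix-closed set of traces over $A$.

\begin{defi}[\pcp\ on $Y$]
A \emph{constraint} consists of a finite set $C$ of colors with a \emph{blank} color $\bot$, a set $C_0\subseteq C\setminus\{\bot\}$, and relations $E_a\subseteq C^2$ for $a\in A$. We require that $(\bot,c)\in E_a$ if and only if $c=\bot$. A \emph{solution} is a map $\chi:Y\to C$ such that
\begin{itemize}
\item $\chi(\epsilon)\in C_0$;
\item $(\chi(u),\chi(ua))\in E_a$ whenever $ua\in Y$;
\item the \emph{support} $\{u\mid\chi(u)\neq\bot\}$ is finite.
\end{itemize}
The problem asks whether a given constraint has a solution.
\end{defi}

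The support of a solution is prefix-closed.

\begin{thm}\label{thm:col}
There is an algorithm that takes an automaton for $Y$ and a constraint, and solves the \pcp\ whenever $Y$ has finite tree-width. For every $Y$ of infinite tree-width, the \pcp\ on $Y$ is $\Sigma^0_1$-hard.
\end{thm}

\subsection{Clusters}

\emph{Level $n$} is the set of traces of length $n$ in $Y$. \emph{Band $n$} is the subgraph induced by levels $n$ and $n+1$. Two traces of level $n$ are in the same \emph{cluster} if they are joined by a path that stays on levels $\geq n$.

All the lower neighbours of a cluster of level $n+1$ lie in one cluster of level $n$, its \emph{parent}. The clusters therefore form a tree, and every edge joins a cluster to its parent.

\begin{lem}\label{lem:band}
If two traces of band $n$ are joined by a path on levels $\geq n$, then they are joined by a path in band $n$.
\end{lem}
\begin{proof}
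Let $w$ be a highest trace on the path and suppose $|w|\geq n+2$. Its two neighbours on the path are below it. If they are equal, remove the detour through $w$. Otherwise they have the form $va$ and $vb$, with $w=vab=vba$. Then $v\in Y$ and $|v|\geq n$, and we replace $w$ by $v$. Either step decreases the sum of the levels along the path, so the process ends.
\end{proof}

\begin{lem}\label{lem:columns}
Suppose the clusters have unbounded size. For all $r,H$ there are a level $n$ and disjoint directed paths $P_0,\dots,P_r$ from level $n$ to level $n+H$ with the following property. For $n\leq j<n+H$, the vertices of these paths in band $j$ all lie in one connected component of that band.
\end{lem}
\begin{proof}
Degrees are at most $2|A|$ and levels are finite. So a large enough cluster has level at least $H$ and contains $r+1$ traces at pairwise distance more than $2H$. Go down $H$ steps from each of them. The resulting paths are disjoint. Their vertices in band $j$ are connected on levels $\geq j$, through the cluster. Lemma~\ref{lem:band} concludes.
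\end{proof}

Call $Y$ \emph{thin} if there is $d$ such that every finite, non-empty, connected set $S\subseteq Y$ contains a trace of length at most $|\bigwedge S|+d$. For the set of all plays of an automaton, the link between clusters and tree-width in the next lemma is due to~\cite{CC19}.

\begin{lem}\label{lem:thin}
The following are equivalent: (i) $Y$ is thin; (ii) its clusters have bounded size; (iii) it has finite tree-width.
\end{lem}
\begin{proof}
(i)$\Rightarrow$(ii). A cluster $K$ of level $n$ lies in a connected subset of band $n$. So its traces have a common prefix of length at least $n-d$, and $|K|\leq|A|^d$.

(ii)$\Rightarrow$(i). Let $S$ be connected and let $n$ be the least length in $S$. The prefixes of length $n$ of the members of $S$ lie in one cluster $K$. By Lemma~\ref{lem:band} we can list $K$ so that each trace after the first shares an upper neighbour with an earlier one. Each new trace then removes at most one event from the common prefix. Hence $|\bigwedge S|\geq|\bigwedge K|>n-|K|$.

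(ii)$\Rightarrow$(iii). Take the tree of clusters, and let the bag of a cluster be its union with its parent.

(iii)$\Rightarrow$(ii). Suppose the clusters are unbounded and apply Lemma~\ref{lem:columns} with $H=2r+1$. The bands $n,n+2,\dots,n+2r$ provide $r+1$ disjoint connected sets $R_j$, each meeting every $P_i$. The connected sets $P_i\cup R_j$ pairwise intersect, and no $r$ vertices meet them all. They form a bramble, so the tree-width is at least $r$~\cite{ST93}.
\end{proof}

\paragraph*{Two examples}
The \emph{quadrant} is the set of all traces over two independent actions. Each of its levels is one cluster, so it is not thin.

The set of plays of $\Pi_5$ is not thin either. The independence graph of its actions is a $5$-cycle, and $\Max(u)$ is empty, a vertex or an edge of this cycle. So the actions possible after $u$ are at least three and induce a connected subgraph. If two of them, $a$ and $b$, are independent, then $uab$ is a play. Hence all upper neighbours of $u$ lie in one cluster. By induction and Lemma~\ref{lem:band}, every level is one cluster. Each play has at least three upper neighbours and at most two lower ones, so the levels grow without bound.

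\subsection{Proof of Theorem~\ref{thm:col}: the algorithm}

Let $K$ be a cluster and $m=\bigwedge K$. The \emph{type} of $K$ consists of the state reached after $m$ in the minimal automaton of $Y$, and of the set $\{v\mid mv\in K\}$. If $Y$ is thin, there are finitely many types.

Every trace in a descendant of $K$ has $m$ as a prefix. By Lemma~\ref{lem:band}, the children of $K$ are found by inspecting two levels above $K$. So from the type of $K$ we can compute the types of its children and the edges that lead to them. Starting from the cluster $\{\epsilon\}$, the algorithm computes types until no new one appears.

It then computes the least set of \emph{good} colorings of types that is closed under two rules:
\begin{itemize}
\item the entirely blank coloring is good;
\item a coloring is good if every child has a good coloring such that the edges to that child satisfy the relations $E_a$.
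\end{itemize}
A derivation of goodness unfolds into a coloring with finite support, if we put $\bot$ on all descendants of a blank cluster. Conversely, the restriction of a solution to any cluster is good, by downward induction from a level above its support. So there is a solution if and only if some coloring of $\{\epsilon\}$ by a color of $C_0$ is good.

\subsection{Proof of Theorem~\ref{thm:col}: hardness}

Now assume that the clusters of $Y$ are unbounded.

\paragraph*{Counter machines}
We present a two-counter machine as a finite automaton. Its transitions carry instructions $\mathtt{wait}$, $\mathtt{add}\,\delta$ with $\delta\in\{-1,0,1\}^2$, and $\mathtt{test}\,Z$ with $Z\subseteq\{1,2\}$. The initial state has a $\mathtt{wait}$ loop, and the unique final state has no outgoing transition. Every accepted word has the shape $\mathtt{wait}^*(\mathtt{add}\ \mathtt{test})^+$ and ends with $\mathtt{test}\,\{1,2\}$.

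A run is \emph{correct} if, at each $\mathtt{test}\,Z$, the sum of the earlier vectors $\delta$ is non-negative and its coordinates in $Z$ are zero. A Minsky machine that empties its counters before halting is directly of this form. So the existence of a correct accepting run is $\Sigma^0_1$-hard~\cite{Min67}.

\paragraph*{The rules}
We label every edge of $Y$ with three things:
\begin{itemize}
\item a transition of the machine, or nothing; edges with a transition are \emph{spine edges};
\item a \emph{mark} $Z\subseteq\{1,2\}$, or nothing;
\item a \emph{flow} in $\{-1,0,1,2\}^2$.
\end{itemize}
All but finitely many edges must have the trivial label: no transition, no mark, and zero flow. We impose four rules.
\begin{enumerate}
\item[(R1)] The root $\epsilon$ has exactly one outgoing spine edge, whose transition starts in the initial state. Any other vertex that meets a spine edge has exactly one incoming spine edge. If this transition ends in the final state, there is no outgoing spine edge. Otherwise there is exactly one, and its transition starts where the incoming one ends.
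\item[(R2)] At each vertex, the outgoing flow minus the incoming flow is $\delta$ if the vertex is the head of a spine edge with instruction $\mathtt{add}\,\delta$. It is zero otherwise.
\item[(R3)] The edges that enter a vertex are all unmarked or all have the same mark. The same holds for the edges that leave it. A spine edge with instruction $\mathtt{test}\,Z$ has mark $Z$.
\item[(R4)] On an edge with mark $Z$, the flow is non-negative and its coordinates in $Z$ are zero.
\end{enumerate}

These rules can be written as a constraint. A non-blank color of $u$ records the state of the automaton of $Y$ after $u$, the set $\Max(u)$, and the labels of the edges at $u$. The first two items tell which edges exist at $u$, and we keep only the colors that obey the rules. The set $C_0$ gives these two items their values at $\epsilon$. The relation $E_a$ updates them, using the fact that $\Max(ua)$ consists of $a$ and the members of $\Max(u)$ independent of $a$. It also checks that both ends give the edge the same label. A blank vertex gives the trivial label to all its edges.

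\paragraph*{From a labelling to a run}
By (R1) and finiteness, the spine edges form a single directed path from the root, and this path carries an accepting run. We show that the run is correct.

Let $e$ be a spine edge with instruction $\mathtt{test}\,Z$, going from level $n$ to level $n+1$. Let $U$ be the connected component of its head in the subgraph of levels $\geq n+1$. Every edge between $U$ and $Y\setminus U$ enters $U$ from level $n$. By Lemma~\ref{lem:band}, all these edges lie in the same component of band $n$ as $e$. By (R3) they all have mark $Z$. By (R4), the total flow into $U$ is non-negative and its coordinates in $Z$ are zero.

Now sum (R2) over $Y\setminus U$. This set contains exactly the spine vertices of level at most $n$. So the total flow into $U$ is the sum of the vectors added before $e$, and the test is passed.

\paragraph*{From a run to a labelling}
Take a correct accepting run with $T$ pairs of instructions $\mathtt{add}\,\delta_t$, $\mathtt{test}\,Z_t$. Apply Lemma~\ref{lem:columns} with $r=T$ and $H=2T$. The spine waits along a path from the root to the start of $P_0$, and then executes the $2T$ instructions along $P_0$.

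Put $n_t=n+2t-1$, and let $v_{i,t}$ be the vertex of $P_i$ on level $n_t$. The $t$-th addition lies in band $n_t-1$ and ends in $v_{0,t}$. The $t$-th test lies in band $n_t$. We give mark $Z_t$ to every edge of band $n_t$ and leave all other edges unmarked.

We define the flow of each counter separately. Let $c_t\leq T$ be its value after $t$ additions, so $c_0=c_T=0$.
\begin{itemize}
\item For $1\leq i\leq c_t$, send one unit along $P_i$ from $v_{i,t}$ to $v_{i,t+1}$.
\item If $c_t=c_{t-1}+1$, send one unit from $v_{0,t}$ to $v_{c_t,t}$ along a simple path in band $n_t-1$.
\item If $c_t=c_{t-1}-1$, send one unit from $v_{c_{t-1},t}$ to $v_{0,t}$ along a simple path in band $n_t-1$.
\end{itemize}
The paths in the last two items exist by Lemma~\ref{lem:columns}. A unit that traverses an edge downwards counts as $-1$, so every value lies in $\{-1,0,1,2\}$. The flow is conserved except at $v_{0,t}$, where the excess is $c_t-c_{t-1}$. This is (R2). In band $n_t$ the only flow consists of $c_t$ upward units, which gives (R4). Rules (R1) and (R3) hold by construction, and all labels above level $n+2T$ are trivial. This completes the proof of Theorem~\ref{thm:col}.\qed

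\section{Decidability for Protocols of Finite Tree-Width}\label{sec:dec}

We prove the first part of Theorem~\ref{thm:main}. The processes never need many barriers, and the reduced plays of a game are thin if those of its protocol are.

\begin{lem}[after \cite{Gim17}]\label{lem:shortcut}
Let $G$ be a game with $k$ global states. If $G$ has a winning strategy, it has one whose plays are all $k$-reduced.
\end{lem}
\begin{proof}
Let $\sigma$ be a winning strategy with the fewest plays. Suppose a $\sigma$-play has a factor with domain $Q$ and more than $k$ barriers. Two of these barriers leave the processes of $Q$ in the same states. Let $x$ and $xy$ be the prime prefixes that end with them. Then $\dom(y)=Q$, and $x$ and $xy$ lead to the same global state.

Put $\Phi(xw)=xyw$, and $\Phi(v)=v$ if $x$ is not a prefix of $v$. Define a strategy by $\tau_p(v)=\sigma_p(\Phi(\partial_p(v)))$. We claim that
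\[
\tau_p(v)=\sigma_p(\Phi(v))\qquad\text{for every play } v.
\]
This is clear if $x$ is not a prefix of $v$. Let $v=xw$, and let $R$ be as in~\eqref{eq:view}. If $R$ meets $Q$, then $\partial_R(x)=x$ and $\partial_R(xy)=xy$. If $R$ does not meet $Q$, then $\partial_R(xy)=\partial_R(x)$, and $\partial_p(v)$ does not contain the last event of $x$. In both cases $\partial_p(\Phi(v))=\Phi(\partial_p(v))$, which proves the claim.

So $v$ and $\Phi(v)$ have the same global state and the same allowed actions, under $\tau$ and $\sigma$ respectively. By induction on length, $v$ is a $\tau$-play if and only if $\Phi(v)$ is a $\sigma$-play; when $v=xw$, use a linearization that starts with $x$. The map $\Phi$ also sends maximal $\tau$-plays to maximal $\sigma$-plays. It is injective and its image misses $x$. Hence $\tau$ is winning and has fewer plays than $\sigma$, a contradiction.
\end{proof}

\begin{lem}\label{lem:transfer}
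Let $G$ follow $\Pi$ with $b$ exceptions. If $\Red_{(b+1)k}(\Pi)$ is thin, then so is $\Red_k(G)$.
\end{lem}
\begin{proof}
We first show that $h(u)$ is $(b+1)k$-reduced for every $u\in\Red_k(G)$. Let $z$ be a factor of $h(u)$ with domain $Q$. See its barriers as events $e_1<\dots<e_j$ of $u$. An exceptional event that involves a process of $Q$ is comparable with every $e_i$. The exceptional events of this kind therefore cut the sequence into at most $b+1$ blocks.

Let $e$ and $e'$ be the first and last events of a block. Consider an event $f$ with $e\leq f\leq e'$ that involves a process of $Q$. It is not exceptional, so it is local or it survives in $h(u)$. In the latter case it lies between $e$ and $e'$ in $h(u)$, and hence belongs to $z$. Either way $\dom(f)\subseteq Q$. An event shares a process with each of its immediate successors, so by induction all events between $e$ and $e'$ have their domain in $Q$. They form a factor of $u$ with domain $Q$. The block thus has at most $k$ members, and $j\leq(b+1)k$.

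Now let $d$ witness that $\Red_{(b+1)k}(\Pi)$ is thin, and let $S\subseteq\Red_k(G)$ be finite, non-empty and connected. Then $h(S)$ is connected. With $m=\bigwedge h(S)$, some $u_0\in S$ satisfies $|h(u_0)|\leq|m|+d$.

For $u\in S$, take the least prefix of $u$ that contains the events mapped onto $m$. It is the same for adjacent members of $S$, so it is a common prefix $\mu$ of $S$. Write $u_0=\mu z$. At most $d+b$ events of $z$ are exceptional or survive under $h$. All the others are local. A process never plays more than $k$ local actions in a row in a $k$-reduced trace. Hence $|z|\leq d+b+(d+b+1)k|\PP|$, a bound that does not depend on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Given $G$, let $k$ be its number of global states, and compute an automaton for $Y=\Red_k(G)$. By Lemmas~\ref{lem:thin} and~\ref{lem:transfer}, $Y$ has finite tree-width. We write a constraint on $Y$.

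A non-blank color consists of a state $r$ of the automaton of $Y$, a global state $s$ of $G$, and for each process $p$ a set $B_p$ of actions containing the uncontrollable ones. An action $a$ is \emph{enabled} in this color if $G$ has an $a$-transition from $s$ and $a\in B_p$ for all $p\in\dom(a)$. We keep only the colors that satisfy two conditions:
\begin{itemize}
\item every enabled action leads from $r$ to an accepting state;
\item if no action is enabled, all processes are final in $s$.
\end{itemize}
The colors of $C_0$ are those where $r$ and $s$ are initial. For $c\neq\bot$, let $(c,\bot)\in E_a$ if and only if $a$ is not enabled in $c$. For non-blank $c,c'$, let $(c,c')\in E_a$ if and only if $a$ is enabled in $c$, the states $r,s$ are updated by $a$, and $B_p$ is unchanged for $p\notin\dom(a)$.

A winning strategy $\sigma$ with plays in $Y$ gives a solution: color each $\sigma$-play $u$ with $B_p=\sigma_p(u)$, and leave the rest blank.

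Conversely, take a solution. A trace $u$ is reached from $\partial_p(u)$ by actions that do not involve $p$. So on the support, $B_p$ depends only on the view of $p$. These sets define a strategy, which we extend arbitrarily to other views. By induction on length, its plays are exactly the support, so it is winning.

By Lemma~\ref{lem:shortcut}, $G$ has a winning strategy if and only if the constraint has a solution. Theorem~\ref{thm:col} decides this.
\end{proof}

\section{Undecidability for Protocols of Infinite Tree-Width}\label{sec:undec}

We now build games in which the processes must describe a solution to a constraint. The difficulty is that a color belongs to a whole play, whereas a process only knows its view.

\subsection{Turning a set of faults into a game}

Let $\Pi$ be a protocol and $V$ a finite set of values. An \emph{announcement} of $p$ is a new local action of $p$ that carries a value in $V$ and a flag, \emph{go} or \emph{warn}. An \emph{annotation} of a play of $\Pi$ inserts, for each process $p$, one announcement of $p$ at the start and one after each action involving $p$.

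A \emph{policy} $\lambda$ assigns an announcement of $p$ to each view of each process $p$. It determines an annotation $\lambda(u)$ of every play $u$. The \emph{delay} of $u$ under $\lambda$ is the largest number of actions of $u$ that a process plays after its first warning. The delay of a prefix of $u$ is at most that of $u$.

\begin{lem}\label{lem:test}
Let $\ell\in\NN$, and let $F$ be a regular set of annotations, called \emph{faults}. Suppose that every play with an annotation in $F$ can be gathered. One can compute a game $G$ that follows $\Pi$ without exception and has the following properties.
\begin{enumerate}
\item[(a)] If $G$ has a winning strategy, then there is a policy $\lambda$ under which only finitely many plays $u$ have delay at most $\ell$, and none of them has $\lambda(u)\in F$.
\item[(b)] If some policy $\lambda$ never produces a fault and warns on all sufficiently long views, then $G$ has a winning strategy.
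\end{enumerate}
\end{lem}
\begin{proof}
Whether a trace $w$ gathers a play $u$ depends only on the global state of $u$. So we can compute $m$ such that every play that can be gathered is gathered by a trace of length at most $m$. Put $D=\ell+m$.

The game $G$ runs $\Pi$ together with a Zielonka automaton for the set of traces that have a prefix in $F$. The actions of $\Pi$ are uncontrollable and the announcements are controllable. Each process alternates between announcements and actions of $\Pi$, starting with an announcement. Once it has played $D$ actions of $\Pi$ after its first warning, it plays no more of them. If its view has a prefix in $F$ just after one of its announcements, it is \emph{stuck}: it stops for good in a non-final state. All other states reached by an announcement are final. The states in which an announcement is due are not final.

(b) Let each process allow only the announcement that $\lambda$ prescribes. Every resulting play is a prefix of some $\lambda(u)$. A prefix of $\lambda(u)$ that is an annotation equals $\lambda(u')$ for a prefix $u'$ of $u$, so no process gets stuck. A process that has played many actions has a long view and warns, so the plays have bounded length. In a maximal play no announcement is due, and all processes are final.

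(a) Let $\sigma$ be winning. Every $\sigma$-play extends to a maximal one. So in a $\sigma$-play no process is stuck, and a process whose announcement is due allows at least one. Define $\lambda$ by induction on the length of views, taking the first announcement that $\sigma$ allows after the annotated view, and an arbitrary one if there is none.

The actions of $\Pi$ are uncontrollable, so by induction $\lambda(u)$ is a $\sigma$-play for every $u$ of delay at most $D$. There are thus finitely many such $u$. Suppose that $u$ has delay at most $\ell$ and $\lambda(u)\in F$. Gather $u$ by a trace $w$ with $|w|\leq m$. Then $\lambda(uw)$ is a $\sigma$-play. Since $w$ is prime and involves every process, a participant in its last action has all of $\lambda(u)$ in its view. This process is stuck, a contradiction.
\end{proof}

\subsection{Protocols without long parallel runs}

Call a prefix-closed set $Y$ \emph{narrow} if there is $K$ with the following property: whenever a trace of $Y$ has a factor $xy$ with $\dom(x)\cap\dom(y)=\emptyset$, one of $x,y$ has length at most $K$.

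\begin{lem}\label{lem:narrow}
Let $Y$ be a regular, prefix-closed, narrow set of plays of $\Pi$. The \pcp\ on $Y$ reduces to $\Ctrl(\Pi,1)$. If $\Pi$ is cohesive, it reduces to $\Ctrl(\Pi,0)$.
\end{lem}
\begin{proof}
If $\Pi$ is not cohesive, add an action $\chk$ with domain $\PP$, which can be played once, at any time, and ends the play. It is the only exception. We may now assume that every play in $Y$ can be gathered.

\emph{Some process knows almost everything.} Let $u\in Y$, and let $p$ have the longest view of $u$. For another process $q$, write $\partial_p(u)=mx$ and $\partial_q(u)=my$, where $m$ is the longest common prefix. Then $x$ and $y$ have disjoint domains, $mxy$ is a prefix of $u$, and $|y|\leq|x|$. So $|y|\leq K$. Every event lies in some view, hence $u=\partial_p(u)w$ with $|w|\leq K'=|\PP|K$.

\emph{The faults.} Given a constraint, let $V$ be the set of maps from traces of length at most $K'$ to $C$. Fix an order on $\PP$. For an annotation $\alpha$ of $u\in Y$, let $p$ be the first process such that $u=\partial_p(u)w$ with $|w|\leq K'$. Put $\col(\alpha)=v(w)$, where $v$ is the last value that $p$ announces in $\alpha$. An annotation $\alpha$ of a play $u\in Y$ is a fault in the following cases:
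\begin{enumerate}
\item $u=\epsilon$ and $\col(\alpha)\notin C_0$;
\item $u=u'a$ and $(\col(\alpha'),\col(\alpha))\notin E_a$, where $\alpha'$ is the restriction of $\alpha$ to $u'$;
\item $\col(\alpha)\neq\bot$ and $\alpha$ contains a warning.
\end{enumerate}
Apart from membership in $Y$, these conditions are definable in MSO, since $K'$ is fixed. So the set of faults is effectively regular. Let $G$ be the game of Lemma~\ref{lem:test} with $\ell=0$.

\emph{From a solution to a strategy.} Let $\chi$ be a solution whose support lies on levels at most $N$. On a view $z$, a process announces the map $w\mapsto\chi(zw)$, with value $\bot$ if $zw\notin Y$. It warns if and only if $|z|>N$. Then $\col(\lambda(u))=\chi(u)$ for all $u\in Y$, and a warning in $\lambda(u)$ implies $|u|>N$. There is no fault, so $G$ has a winning strategy.

\emph{From a strategy to a solution.} Let $\lambda$ be given by Lemma~\ref{lem:test}(a). For $u\in Y$, put $\chi(u)=\col(\lambda(u))$ if $u$ has delay $0$, and $\chi(u)=\bot$ otherwise. The support is finite, and $\chi(\epsilon)\in C_0$ by case~1. Consider an edge from $u$ to $ua$. If $ua$ has delay $0$, so does $u$, and case~2 shows that the edge is correct. Otherwise $\chi(ua)=\bot$ and $\lambda(u)$ contains a warning. Then $\chi(u)=\bot$, by definition or by case~3, and the edge is correct again.
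\end{proof}

\subsection{Protocols with two pools}\label{sec:pools}

\begin{lem}\label{lem:pools}
If $\Pi$ has two pools, the \pcp\ on the quadrant reduces to $\Ctrl(\Pi,3)$.
\end{lem}
\begin{proof}
Let $u,x,y$ witness the two pools, and put $P=\dom(x)$ and $R=\dom(y)$. Fix linearizations of $x$ and $y$. Let $x[s]$ be the first $s$ letters of $xxx\cdots$, and define $y[t]$ likewise. Every trace
\[
W(s,t)=u\,x[s]\,y[t]
\]
is a play. We identify the quadrant with $\NN^2$, and write $E_1,E_2$ for the relations of the given constraint in the two directions.

\emph{Probes.} Fix $p_0\in P$ and $r_0\in R$. We extend $\Pi$ with the following actions:
\begin{itemize}
\item a \emph{left probe} with domain $\{p_0,r\}$, for each $r\in R\setminus\{r_0\}$;
\item a \emph{right probe} with domain $\{p,r_0\}$, for each $p\in P\setminus\{p_0\}$;
\item an action $\chk$ with domain $\PP$, which can be played once, at any time, and ends the play.
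\end{itemize}
A probe is possible as long as neither of its processes has played a new action. After a probe, these processes can only play $\chk$. A play therefore contains at most one left probe, one right probe and one $\chk$. Any game that follows the extended protocol without exception follows $\Pi$ with three exceptions.

Every left probe is independent of every right probe, and every process of $P\cup R$ belongs to some probe. Since $x$ and $y$ have no barrier, \emph{each action of $x$ or $y$ is independent of some probe}.

\emph{The faults.} The values are tables $(\mathbb{Z}/|x|\mathbb{Z})\times(\mathbb{Z}/|y|\mathbb{Z})\to C$. The \emph{answer} to a probe is the table announced right after it by its process in $P$. Consider an annotation of a play $W(s,t)\pi\pi'$, where $\pi$ is a left probe and $\pi'$ a right probe. Let $v_\pi,v_{\pi'}$ be the answers, and put $c=v_\pi(s,t)$. This annotation is a fault in the following cases:
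\begin{enumerate}
\item $v_{\pi'}(s,t)\neq c$;
\item $s=t=0$ and $c\notin C_0$;
\item some $\rho\in\{\pi,\pi'\}$ is independent of the last letter of $x[s+1]$, and $(c,v_\rho(s+1,t))\notin E_1$;
\item some $\rho\in\{\pi,\pi'\}$ is independent of the last letter of $y[t+1]$, and $(c,v_\rho(s,t+1))\notin E_2$;
\item $c\neq\bot$ and the annotation contains a warning.
\end{enumerate}
For fixed residues $i$ of $s$ and $j$ of $t$, the plays $W(s,t)$ form the set $u\,x^*x[i]\,y^*y[j]$. This set is regular because $x$ and $y$ are connected. So the faults form a regular set, and their plays are gathered by $\chk$. Let $G$ be the game of Lemma~\ref{lem:test} with $\ell=|u|+1$.

\emph{From a solution to a strategy.} Let $\chi$ be a solution with $s+t\leq N$ on its support. After a probe $\rho$ with domain $\{p,r\}$, process $p$ knows how many actions $p$ and $r$ have played. Consider the pairs $(s,t)$ for which $W(s,t)\rho$ has these two counts. As $p$ occurs in $x$ and $r$ occurs in $y$, they form a product of two intervals with at most $|x|$ and $|y|$ elements. They thus have distinct residues, and $p$ can announce a table that agrees with $\chi$ on all of them. All other values are arbitrary. A process warns if and only if its view is longer than $|u|+N+1$.

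With this policy $c=v_{\pi'}(s,t)=\chi(s,t)$. In case~3 the pair $(s+1,t)$ gives the same counts as $(s,t)$, so $v_\rho(s+1,t)=\chi(s+1,t)$. Case~4 is symmetric. A warning implies $s+t>N$. So there is no fault, and $G$ has a winning strategy.

\emph{From a strategy to a solution.} Let $\lambda$ be given by Lemma~\ref{lem:test}(a). Call $(s,t)$ \emph{reached} if $W(s,t)$ has delay at most $|u|$. The reached pairs form a finite, downward closed set that contains $(0,0)$. For a reached pair, the plays $W(s,t)\pi\pi'$ have delay at most $\ell$, so $\lambda$ produces no fault on them. By case~1, the answers to all probes played after $W(s,t)$ have the same entry at $(s,t)$. Let $\chi(s,t)$ be this entry, and put $\chi(s,t)=\bot$ for the other pairs. By case~2, $\chi(0,0)\in C_0$.

Consider the edge from $(s,t)$ to $(s+1,t)$, and suppose that $(s+1,t)$ is reached. Choose a probe $\rho$ independent of the last letter of $x[s+1]$. Its processes have the same view in $W(s,t)\rho$ and in $W(s+1,t)\rho$, so they give the same answer. By case~3, the edge is correct.

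Suppose that $(s+1,t)$ is not reached. Then either $(s,t)$ is not reached, or $\lambda(W(s,t))$ contains a warning. So $\chi(s,t)=\bot$, by definition or by case~5, and the edge is correct. The other direction is symmetric, and $\chi$ is a solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Suppose that $Y=\Red_k(\Pi)$ has infinite tree-width. If $Y$ is narrow, Theorem~\ref{thm:col} and Lemma~\ref{lem:narrow} show that $\Ctrl(\Pi,1)$ is $\Sigma^0_1$-hard, and that $\Ctrl(\Pi,0)$ is too when $\Pi$ is cohesive.

Suppose that $Y$ is not narrow. We show that $\Pi$ has two pools. There is a trace $wxy\in Y$, where $x$ and $y$ have disjoint domains and are both longer than the number of states of the minimal automaton of $Y$. Write $x=x_1x_2x_3$ and $y=y_1y_2y_3$, with $x_2,y_2$ non-empty, so that $x_2$ is a loop of this automaton after $wx_1$ and $y_2$ is a loop after $wx_1y_1$. Put $u=wx_1y_1$, which is in $Y$. The trace
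\[
ux_2^iy_2^j=wx_1x_2^i\,y_1y_2^j
\]
leads to the same state as $u$, so it is in $Y$ for all $i,j$. Since $Y$ is prefix-closed, this stays true if we replace $x_2$ and $y_2$ by one connected component of each. Neither then has a barrier, because otherwise its $(k+1)$-th power would not be $k$-reduced. So $\Pi$ has two pools.

The quadrant has infinite tree-width, so $\Ctrl(\Pi,3)$ is $\Sigma^0_1$-hard by Theorem~\ref{thm:col} and Lemma~\ref{lem:pools}. Membership in $\Sigma^0_1$ was noted in Section~\ref{sec:games}.\qed

\section{Five Processes, Grid-Free Plants and Fixed Architectures}\label{sec:cons}

Following the description in~\cite{Gim22}, an automaton is \emph{grid-free} if there is a bound such that, of any two parallel runs followed by a synchronization, one has length at most this bound. A protocol with at most five processes cannot have two pools. Neither can a cohesive grid-free protocol, since the play $ux^iy^i$ could be gathered for every $i$. Theorem~\ref{thm:main} therefore classifies both families without exceptions.

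\begin{cor}\label{cor:five}
Let $\Pi$ be a cohesive protocol that is grid-free or has at most five processes. Then $\Ctrl(\Pi,0)$ is decidable if and only if every $\Red_k(\Pi)$ has finite tree-width.

In particular, control is undecidable for grid-free games with five processes on a ring, where each action is local or joins two neighbours.
\end{cor}
\begin{proof}
Only the last statement remains. The ring protocol $\Pi_5$ is cohesive, and we saw in Section~\ref{sec:col} that $\Red_1(\Pi_5)$ is not thin. The games built for it by Lemmas~\ref{lem:test} and~\ref{lem:narrow} only add local announcements. Of two parallel runs in such a game, one involves at most two processes. It contains at most one ring action and at most four announcements. So these games are grid-free.
\end{proof}

For a fixed architecture the criterion can be made explicit. The \emph{free protocol} over an alphabet is the one in which every trace is a play. The \emph{independence graph} of the alphabet joins two actions when they are independent. A graph is \emph{chordal} if it has no induced cycle of length four or more.

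\begin{cor}
Let $\Pi$ be the free protocol over an alphabet whose domains are pairwise incomparable. Then $\Ctrl(\Pi)$ is decidable if and only if the independence graph is chordal.
\end{cor}
\begin{proof}
A factor with a barrier $a$ contains no action other than $a$. So $\Red_k(\Pi)$ is the set of traces without a factor $a^{k+1}$. Let $\Gamma_k$ be the group generated by the actions, subject to $a^{k+1}=1$ and to the commutation of independent actions. By the normal form theorem for graph products~\cite{Gre90}, each element of $\Gamma_k$ is represented by exactly one trace of $\Red_k(\Pi)$. So $\Red_k(\Pi)$ is a subgraph of the Cayley graph of $\Gamma_k$, and for $k=1$ it is the whole Cayley graph.

A Cayley graph of a finitely generated group has finite tree-width if and only if the group is virtually free~\cite{KL05}. A graph product of non-trivial finite groups is virtually free if and only if the graph is chordal~\cite{LS07}. Theorem~\ref{thm:main} concludes.
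\end{proof}

For a pipeline of five processes, the independence graph is a path. Control thus stays decidable when boundedly many arbitrary synchronizations are added. For a pipeline of six processes, the first two and the last two links induce a $4$-cycle. There, three exceptions make control undecidable, although it is decidable without them~\cite{GGMW13}.

\section*{Conclusion}

Up to boundedly many exceptional synchronizations, the decidability of control with causal memory depends on one property of the protocol: whether large grid minors remain once repeated barriers are cut. If none remain, one algorithm solves all the games. If some do, they come either from two parallel pools or from a narrow set of plays with unbounded clusters, and each of these simulates counter machines.

The six-process pipeline shows that a protocol with two pools can be decidable when exceptions are forbidden. Which such protocols are decidable is open. An answer must take into account how the protocol itself lets information leave the two pools.

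We have only treated the termination condition. It lets the processes choose where in the graph to place a finite computation, and our hardness proof relies on this choice. We do not know whether the same criterion governs deadlock-freeness or parity conditions.

\end{document}
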